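\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\toP}{\rightarrow^{\mathbb{P}}}

\begin{document}

\begin{center}
{\Large Convergence in distribution implies the invariance principle for
reversible Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Key words}: Reversible Markov chains; functional central limit
theorem; normal mixtures; Dirichlet form; variational principle; tightness.

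\textit{Mathematics Subject Classification}: 60F17, 60F05, 60J05, 60G10.

\begin{center}
Abstract
\end{center}

Let $S_n$ be an additive functional of a stationary reversible Markov chain,
and let $b_n^2=nh(n)$ with $h$ slowly varying. We prove that if $S_n/b_n$
converges in distribution, to any limit, then $S_{[nt]}/b_n$ converges weakly
to a Brownian motion with an independent random variance. No moment condition,
ergodicity or conditional convergence is assumed. The variance can be random
even for ergodic chains, and convergence in distribution no longer implies
functional convergence when $b_n=n^H$ with $H>1/2$. The main tool is a
monotonicity inequality for characteristic functions under diffusive rescaling.

\section{Introduction}

By the theorem of Kipnis and Varadhan (1986), the partial sums $S_n$ of a
centered square integrable function of a stationary ergodic reversible Markov
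chain satisfy the functional central limit theorem (CLT) whenever
$\sigma_n^2=\operatorname{var}(S_n)$ is asymptotically linear. For
Metropolis-Hastings chains with long holding times one may have instead
$\sigma_n^2=nh(n)$, with $h$ slowly varying and unbounded. Zhao, Woodroofe and
Voln\'y (2010) found that $S_n/\sigma_n$ can then have a normal limit of
variance less than one. Further examples are in Deligiannidis, Peligrad and
Utev (2015).

In this regime, Longla, Peligrad and Peligrad (2012) derived the functional CLT
from conditional convergence in distribution of $S_n/\sigma_n$, or from
ordinary convergence when the chain is irreducible and aperiodic. Peligrad and
Utev (2016) showed that ordinary convergence is enough for every reversible
chain, provided the limit is known to be normal. Their proof identifies
conditional moments from those of the normal law, and it takes tightness from
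Longla et al. (2012). Both papers need finite second moments and the
normalization $\sigma_n$. For the normalization $\sqrt n$, Brown, Rosenthal and
Zhou (2026) proved that tightness of $S_n/\sqrt n$ implies the CLT for
integrable functions of irreducible aperiodic chains.

Here we show that for reversible chains none of these side conditions is
needed. For any measurable function and any normalization $\sqrt{nh(n)}$,
convergence in distribution implies functional convergence, and the only
possible limits are Brownian motions with random variance. In particular, a
skewed law, a nonzero constant or a nondegenerate bounded variable is never a
limit. For general stationary sequences even a normal limit does not give the
functional CLT; see Giraudo and Voln\'y (2014).

The proof studies the conditional characteristic function of the sum stopped at
a geometric time. This function, with an energy bound for it, is also the main
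tool of Brown et al. (2026). The new ingredient is an inequality which says
that the real part of its mean decreases under diffusive rescaling, up to an
error caused by large summands. Convergence in distribution forces asymptotic
equality, and equality forces the conditional law of the future to be symmetric
and constant along the trajectory. The inequality comes from a saddle point
principle of the kind used by Cherkaev and Gibiansky (1994) and by Fannjiang
and Papanicolaou (1994) for effective conductivities and diffusivities.

The results are stated in Section 2 and proved in Section 3. In Section 4 a
Metropolis-Hastings chain is used to produce ergodic examples with random
limiting variance. We write $\Rightarrow$ for weak convergence, $\toP$ for
convergence in probability and $[x]$ for the integer part. Processes are random
elements of $D[0,1]$ with the Skorokhod topology. A sequence is $C$-tight if it
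is tight and all its limit points are continuous.

\section{Definitions, background and results}

Throughout, $(\xi_n)_{n\in\mathbb Z}$ is a stationary Markov chain on a
measurable space $\mathcal X$, with marginal law $\pi$ and transition kernel
$Q$. It is assumed reversible: the measure $\mu(dx,dy)=\pi(dx)Q(x,dy)$ is
symmetric. Let $\cF_k=\sigma(\xi_i,\,i\le k)$ and $\E_k=\E(\cdot|\cF_k)$. For a
measurable $f:\mathcal X\to\mathbb R$ and numbers $b_n>0$, put
\[
X_i=f(\xi_i),\qquad S_n=\sum_{i=1}^nX_i,\qquad W_n(t)=\frac{S_{[nt]}}{b_n}.
\]
The standard Brownian motion is denoted by $W$. Our condition on the
normalization is
\begin{equation}
b_n^2=nh(n),\quad\text{with $h$ slowly varying.}\label{RV}
\end{equation}
It implies that $b_n\to\infty$, and that $b_{k_n}/b_n\to\sqrt t$ whenever
$k_n/n\to t>0$.

\begin{theorem}\label{main}
Assume that (\ref{RV}) holds and that $S_n/b_n\Rightarrow L$ for some real
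random variable $L$. Then there is a random variable $V\ge0$ with
$\E e^{i\theta L}=\E e^{-\theta^2V/2}$ for all $\theta$, and
\begin{equation}
W_n\Rightarrow\sqrt V\,W,\quad\text{where $W$ is independent of $V$.}\label{IP}
\end{equation}
Moreover, there are $\sigma(\xi_0)$-measurable variables $V_n\ge0$ such that
$V_n\Rightarrow V$ and, for every bounded continuous $\Psi$ on $D[0,1]$,
\begin{equation}
\E_0\Psi(W_n)-\bar\Psi(V_n)\toP0,\quad\text{where }
\bar\Psi(s)=\E\Psi(\sqrt s\,W).\label{CIP}
\end{equation}
\end{theorem}

Both hypotheses are necessary for (\ref{IP}) unless $V=0$ a.s. For (\ref{RV})
this follows from the convergence of types theorem, by comparing
$S_{k}/b_n$ with $S_{k}/b_{k}$.

We say that $S_n/b_n$ converges conditionally in distribution if there is an
$L$ with $\E_0g(S_n/b_n)\toP\E g(L)$ for all bounded continuous $g$.

\begin{corollary}\label{cor}
Under (\ref{RV}) the following are equivalent:

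(a) $S_n/b_n\Rightarrow\mathcal N(0,c^2)$ for some $c\ge0$;

(b) $W_n\Rightarrow cW$ for some $c\ge0$;

(c) $S_n/b_n$ converges conditionally in distribution.

\noindent If the chain is strongly mixing, they hold as soon as $S_n/b_n$
converges in distribution.
\end{corollary}

For centered $f\in\mathbb L^2(\pi)$ and $b_n=\sigma_n$, the implication from
(c) to (b) is the main theorem of Longla et al. (2012), and the implication
from (a) to (b) is due to Peligrad and Utev (2016). Even in that setting
Theorem \ref{main} covers more chains. Example \ref{ex} gives ergodic chains
with bounded $f$ and $\sigma_n^2\sim Cn\log n$ for which $V$ is not constant.

When $b_n=\sqrt n$, convergence can be weakened to tightness. The chain is
called ergodic if every $a\in\mathbb L^2(\pi)$ with $Qa=a$ is constant.

\begin{theorem}\label{linear}
If the chain is ergodic and $(S_n/\sqrt n)$ is tight, then
$S_{[nt]}/\sqrt n\Rightarrow cW(t)$ for some $c\ge0$. If also
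$f\in\mathbb L^2(\pi)$, then $\E S_n^2/n\to c^2$.
\end{theorem}

Thus the Kipnis-Varadhan condition is necessary as well as sufficient. Brown et
al. (2026) obtained this for irreducible aperiodic chains. Cuny and Lin (2026)
treated ergodic chains under the assumption that $(S_n/\sqrt n)$ is tight for
every centered $f\in\mathbb L^2(\pi)$.

The next statement settles the other positive indices of regular variation.

\begin{proposition}\label{range}
(i) If $(b_n)$ is regularly varying with index $H\in(0,1/2)$ and $(S_n/b_n)$ is
tight, then $X_k=(-1)^kX_0$ a.s., and so $W_n\Rightarrow0$.

(ii) For every $H>1/2$ there are a stationary reversible chain and a function
$f$ such that, with $b_n=n^H$, the sequence $S_n/b_n$ converges in distribution
and $(W_n)$ is not tight.
\end{proposition}

We now describe the tools. Let $\|\cdot\|$ be the norm of $\mathbb L^2(\pi)$.
For a bounded real function $a$, write $a_\pm(x,y)=(a(x)\pm a(y))/2$. For a
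symmetric measurable $F:\mathcal X^2\to\mathbb R$, define
\[
\cD_F(a)=\int\big[(1-\cos F)a_+^2+(1+\cos F)a_-^2\big]d\mu
=\|a\|^2-\int\cos F\;a(x)a(y)\,d\mu .
\]
Then $\cE=\cD_0$ is the Dirichlet form of the chain. Given $\kappa>0$, let $T$
be independent of the chain with $\PP(T=k)=\kappa(1+\kappa)^{-k-1}$ for
$k\ge0$, so that $\E T=1/\kappa$. With $\E^x$ the expectation for the chain
started at $x$, set
\[
w_{F,\kappa}(x)=\E^x\exp\Big(i\sum_{k=1}^TF(\xi_{k-1},\xi_k)\Big),\qquad
\Phi(F,\kappa)=\re\int w_{F,\kappa}\,d\pi .
\]
The following inequality compares two diffusive scales.

\begin{proposition}\label{compare}
Let $N\ge3$ be an odd integer. Write $w_{F,\kappa}=u+iv$,
$w_{NF,N^2\kappa}=u'+iv'$ and $r=v-v'/N$, and put
\[
\gamma_\pm=(1\mp\cos F)-\frac{1\mp\cos NF}{N^2},\qquad
R_N=\frac1\kappa\int F^2\min\Big(N|F|,\frac1{N|F|}\Big)d\mu .
\]
Then $\gamma_\pm\ge0$, and
\begin{multline*}
\|r\|^2+\frac1\kappa\cD_F(r)+\frac1\kappa\int(\gamma_+u_+^2+\gamma_-u_-^2)\,d\mu\\
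\le\Phi(NF,N^2\kappa)-\Phi(F,\kappa)+6R_N+\sqrt{R_N}.
\end{multline*}
\end{proposition}

We apply it to $F_n(x,y)=(f(x)+f(y))/(2b_n)$. Put $F_{n,k}=F_n(\xi_{k-1},\xi_k)$
and
\begin{equation}
A_{n,k}=\sum_{j=1}^kF_{n,j}=\frac{S_k}{b_n}+\frac{X_0-X_k}{2b_n}.\label{A}
\end{equation}
Put also $w_{n,\theta}=w_{\theta F_n,1/n}$ and
$U_{n,\theta}=\re w_{n,\theta}(\xi_0)$.

\begin{proposition}\label{frozen}
Under the assumptions of Theorem \ref{main},
$\max_{1\le k\le n}|F_{n,k}|\toP0$ and, for every real $\theta$,
\[
\Delta_{n,\theta}:=\max_{0\le k\le n}|w_{n,\theta}(\xi_k)-U_{n,\theta}|\toP0 .
\]
\end{proposition}

\begin{proposition}\label{tight}
Under the assumptions of Theorem \ref{main},
$\max_{0\le k\le n}|X_k|/b_n\toP0$ and $(W_n)$ is $C$-tight.
\end{proposition}

\section{Proofs}

\subsection{A maximal inequality and an energy identity}

The first lemma is a standard consequence of the forward-backward martingale
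decomposition of Lyons and Zheng (1988); see also Kipnis and Varadhan (1986)
and Wu (1999).

\begin{lemma}\label{max}
For every bounded real function $a$ and every $n\ge1$,
\[
\E\max_{0\le k\le n}(a(\xi_k)-a(\xi_0))^2\le25\,n\cE(a),\qquad
\E\max_{0\le k\le n}a(\xi_k)^2\le50\,(\|a\|^2+n\cE(a)).
\]
\end{lemma}

Proof. Let $d_j=a(\xi_j)-Qa(\xi_{j-1})$, $d_j^*=a(\xi_{j-1})-Qa(\xi_j)$ and
$q=a-Qa$. Then
\[
2(a(\xi_k)-a(\xi_0))=\sum_{j=1}^kd_j-\sum_{j=1}^kd_j^*+q(\xi_k)-q(\xi_0).
\]
The $d_j$ are martingale differences, and the $d^*_j$ are reversed martingale
differences. Each of $d_j$, $d_j^*$, $q(\xi_j)$ has second moment at most
$2\cE(a)$. By Doob's inequality, the maxima of the two sums have
$\mathbb L^2$ norms at most $2\sqrt{2n\cE(a)}$ and $3\sqrt{2n\cE(a)}$. The last
two terms contribute at most $2\sqrt{2n\cE(a)}$. This gives the first bound,
which implies the second. $\Diamond$

\medskip

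Fix $F$ and $\kappa$, and write $w=w_{F,\kappa}=u+iv$ and $\Phi=\Phi(F,\kappa)$.
Let $Q_Fz(x)=\int e^{iF(x,y)}z(y)Q(x,dy)$. We have $|w|\le1$ and
$w=\sum_{k\ge0}\kappa(1+\kappa)^{-k-1}Q_F^k1$, so
\begin{equation}
Q_Fw=w+\kappa(w-1).\label{res}
\end{equation}
For bounded complex functions define the bilinear form
\[
B(z,z')=(1+\kappa)\int zz'\,d\pi-\int e^{iF}z(x)z'(y)\,d\mu .
\]
It is symmetric because $F$ and $\mu$ are, and (\ref{res}) gives
\begin{equation}
B(w,z)=\kappa\int z\,d\pi .\label{weak}
\end{equation}
Taking $z=\bar w$ and real parts, we get
$\kappa\|w\|^2+\cD_F(u)+\cD_F(v)=\kappa\Phi$. Hence $0\le\Phi\le1$ and
\begin{equation}
\kappa\|1-w\|^2+\cD_F(u)+\cD_F(v)=\kappa(1-\Phi).\label{energy}
\end{equation}
For any bounded $z=a+ic$, with $a$ and $c$ real,
\[
\cD_F(a)+\cD_F(c)\ge\int\Big[\frac{|z(x)|^2+|z(y)|^2}2
-|\cos F|\,|z(x)||z(y)|\Big]d\mu .
\]
Since $1-|\cos F|\ge\frac12\sin^2F$, it follows that
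\begin{equation}
\cD_F(a)+\cD_F(c)\ge\max\Big(\cE(|z|),\ \frac12\int\sin^2F\;|z(x)|^2d\mu\Big).
\label{lower}
\end{equation}
In particular $\cD_F(a)\ge\cE(|a|)$.

\subsection{Proof of Proposition \ref{compare}}

The inequalities $\gamma_\pm\ge0$ follow from $|\sin Ny|\le N|\sin y|$ and
$|\cos Ny|\le N|\cos y|$, the latter because $N$ is odd.

Let $J(z)=\re[2\int z\,d\pi-B(z,z)/\kappa]$. For $z=a+ic$,
\begin{equation}
J(z)=2\int a\,d\pi-\|a\|^2+\|c\|^2
-\frac1\kappa\Big[\cD_F(a)-\cD_F(c)+2\int\sin F\;a(x)c(y)\,d\mu\Big].\label{J}
\end{equation}
By (\ref{weak}) and the symmetry of $B$, we also have
$J(z)=\Phi-\re B(z-w,z-w)/\kappa$. So $w$ is a saddle point: it maximizes $J$
in real directions and minimizes it in imaginary directions. Let $J'$ and
$\Phi'$ be the corresponding objects for $NF$ and $\kappa'=N^2\kappa$. Then
\begin{equation}
J(u+iv'/N)=\Phi+\|r\|^2+\frac1\kappa\cD_F(r),\qquad J'(u+iv')\le\Phi'.
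\label{saddle}
\end{equation}
From (\ref{J}),
\[
J'(u+iv')-J(u+iv'/N)=(1-N^{-2})\|v'\|^2
+\frac1\kappa\int(\gamma_+u_+^2+\gamma_-u_-^2)\,d\mu+I+II,
\]
where
\begin{align*}
I&=\frac1{\kappa'}\int(\cos F-\cos NF)\big((v'_+)^2-(v'_-)^2\big)d\mu,\\
II&=\frac2{\kappa'}\int(N\sin F-\sin NF)\,u(x)v'(y)\,d\mu .
\end{align*}
In view of (\ref{saddle}), it remains to show that $I+II\ge-6R_N-\sqrt{R_N}$.

Put $s=N|F|$, so that $\int\min(s,s^3)\,d\mu=\kappa'R_N$. Since
$|N\sin F-\sin NF|\le2\min(s,s^3)$, we have $|II|\le4R_N$. The set $\{s>1\}$
contributes at least $-2R_N$ to $I$. On $\{s\le1\}$ we have
$0\le\cos F-\cos NF\le s^2/2$ and $1+\cos NF\ge1$. The last inequality and
(\ref{energy}) give
\[
\int_{s\le1}(v'_-)^4d\mu\le\int_{s\le1}(v'_-)^2d\mu\le\cD_{NF}(v')\le\kappa'.
\]
By the Cauchy-Schwarz inequality, $\{s\le1\}$ therefore contributes to $I$ at
least
\[
-\frac1{2\kappa'}\Big(\int_{s\le1}s^4d\mu\Big)^{1/2}(\kappa')^{1/2}
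\ge-\frac12\sqrt{R_N}.\quad\Diamond
\]

\subsection{Proof of Proposition \ref{frozen}}

The error $R_N$ involves second moments, so we begin with a truncation. If $T$
has parameter $\kappa=\lambda/n$, then $T/n$ converges in distribution to the
exponential law with mean $1/\lambda$. Suppose that $(b_n)$ is regularly varying
with positive index and that $(S_n/b_n)$ is tight. Then $(A_{n,T})_n$ is tight
by (\ref{A}), and hence
\begin{equation}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|\theta|\le\delta}
\big(1-\Phi(\theta F_n,1/n)\big)=0.\label{small}
\end{equation}

\begin{lemma}\label{trunc}
Assume (\ref{small}) and let $0<\eta<1$. There are a constant $C_\eta$ and
symmetric measurable functions $\tilde F_n$ such that, for all large $n$,
\begin{equation}
\begin{gathered}
|\tilde F_n|\le C_\eta,\qquad n\int\tilde F_n^2\,d\mu\le C_\eta,\\
\PP\big(\tilde F_n(\xi_{k-1},\xi_k)\ne F_{n,k}\text{ for some }1\le k\le n\big)\le\eta .
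\end{gathered}\label{tr}
\end{equation}
\end{lemma}

Proof. For $\delta>0$ put
\[
q_n(x)=\frac1\delta\int_0^\delta(1-|w_{n,\theta}(x)|)\,d\theta,\qquad
\varepsilon_n=\frac1\delta\int_0^\delta(1-\Phi(\theta F_n,1/n))\,d\theta ,
\]
and let $\Gamma_n=\{q_n\le1/16\}$. By (\ref{energy}), (\ref{lower}) and Jensen's
inequality, $\|q_n\|^2+n\cE(q_n)\le\varepsilon_n$. Lemma \ref{max} then gives
\[
\PP(\xi_k\notin\Gamma_n\text{ for some }0\le k\le n)\le50\cdot16^2\,\varepsilon_n .
\]
For real $y$ let $\psi(y)=\min(1,\delta^2y^2)$. We have
$\sin^2(\theta y)\le\psi(y)$ for $0\le\theta\le\delta$, and
\[
\frac1\delta\int_0^\delta\sin^2(\theta y)\,d\theta
=\frac12\Big(1-\frac{\sin2\delta y}{2\delta y}\Big)\ge\frac{\psi(y)}4 .
\]
Since $1-|w|^2\le2(1-|w|)$, for $x\in\Gamma_n$ we obtain
\[
\frac1\delta\int_0^\delta\sin^2(\theta y)\,|w_{n,\theta}(x)|^2d\theta
\ge\frac{\psi(y)}4-2q_n(x)\psi(y)\ge\frac{\psi(y)}8 .
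\]
Together with (\ref{energy}) and (\ref{lower}), this yields
$n\int_{\Gamma_n\times\mathcal X}\psi(F_n)\,d\mu\le16\varepsilon_n$.

Let $\tilde F_n(x,y)=F_n(x,y)$ if $x,y\in\Gamma_n$ and
$|F_n(x,y)|\le1/\delta$, and let $\tilde F_n(x,y)=0$ otherwise. Then
$n\int\tilde F_n^2d\mu\le16\varepsilon_n/\delta^2$, and the probability in
(\ref{tr}) is at most $(50\cdot16^2+16)\varepsilon_n$. By (\ref{small}), a small
enough $\delta$ gives the result. $\Diamond$

\medskip

We now work under the assumptions of Theorem \ref{main}. By (\ref{RV}) and
(\ref{A}), for all $\theta$ and all $\lambda>0$,
\begin{equation}
\Phi(\theta F_n,\lambda/n)\to\varphi(\theta/\sqrt\lambda),\qquad
\varphi(\theta)=\int_0^\infty e^{-t}\,\E\cos(\theta\sqrt t\,L)\,dt .\label{limit}
\end{equation}
The limit is unchanged when $(\theta,\lambda)$ is replaced by
$(N\theta,N^2\lambda)$. Also, $\varphi(\theta)\to1$ as $\theta\to0$.

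\emph{Step 1: the effect of the truncation.} Let $\tilde F_n$ satisfy
(\ref{tr}). By stationarity, the probability that $\tilde F_n$ and $F_n$
disagree at one of the first $m$ steps is at most $\eta(1+m/n)$. Hence
\begin{equation}
|\Phi(\theta\tilde F_n,\lambda/n)-\Phi(\theta F_n,\lambda/n)|\le4\eta
\quad\text{for all $\theta$ and all $\lambda\ge1$.}\label{close}
\end{equation}
Fix $\theta$, and write $F=\theta\tilde F_n$ and $\tilde w=w_{F,1/n}=u+iv$. Let
$\mathcal B$ be the event of a disagreement in the first $n+T$ steps, where
$\E T=n$. Then $\PP(\mathcal B)\le3\eta$, and
$|\tilde w(\xi_k)-w_{n,\theta}(\xi_k)|\le2\PP(\mathcal B|\cF_k)$ for
$0\le k\le n$. By Doob's inequality,
\begin{equation}
\PP\Big(\max_{0\le k\le n}|\tilde w(\xi_k)-w_{n,\theta}(\xi_k)|>2\sqrt\eta\Big)
\le3\sqrt\eta .\label{transfer}
\end{equation}

\emph{Step 2: the choice of $N$.} For $y>0$ we have
$\sum_{j\ge1}\min(3^jy,1/(3^jy))\le3$. So for our $F$ and $\kappa=1/n$,
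\[
\sum_{j\ge1}R_{3^j}\le3\theta^2C_\eta .
\]
Therefore there is an integer $\ell$, not depending on $n$, such that for each
large $n$ some $N\in\{3^{\ell+1},\dots,3^{2\ell}\}$ satisfies $1/N\le\eta$ and
$6R_N+\sqrt{R_N}\le\eta$. As $N$ ranges over a finite set, (\ref{limit}) and
(\ref{close}) give $\Phi(NF,N^2/n)-\Phi(F,1/n)\le9\eta$ for large $n$. By
Proposition \ref{compare},
\begin{equation}
\|r\|^2+n\cD_F(r)+n\int(\gamma_+u_+^2+\gamma_-u_-^2)\,d\mu\le10\eta,
\qquad|v|\le|r|+\eta .\label{key}
\end{equation}

\emph{Step 3: the increments are small.} Fix $0<\varepsilon<1$, and let $\eta$
be small in terms of $\varepsilon$. Consider the pairs $(x,y)$ with
$\varepsilon\le|F(x,y)|\le1$ and $|u(x)|\ge1/2$. For them
$\gamma_\pm\ge\varepsilon^2/4$ and $u_+^2+u_-^2\ge1/8$. By (\ref{key}), the
probability that one of the first $n$ steps of the chain is such a pair is at
most $320\eta/\varepsilon^2$.

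Next apply Lemma \ref{max} to $1-|u|$. By (\ref{energy}), (\ref{lower}),
(\ref{limit}) and (\ref{close}), for large $n$,
\[
\PP\Big(\min_{0\le k\le n}|u(\xi_k)|<\tfrac12\Big)\le200\,(1-\Phi(F,1/n))
\le200\,(1-\varphi(\theta)+5\eta).
\]
Using (\ref{tr}) and letting $\eta\to0$, we get
\[
\limsup_{n\to\infty}\PP\big(\varepsilon\le|\theta F_{n,k}|\le1
\text{ for some }1\le k\le n\big)\le200\,(1-\varphi(\theta)).
\]
Consequently, for $\varepsilon'>0$ and $0<\theta<1/\varepsilon'$,
\begin{multline*}
\limsup_n\PP\Big(\max_{k\le n}|F_{n,k}|\ge\varepsilon'\Big)\\
\le200\,(1-\varphi(\theta))+\limsup_n\PP\Big(\max_{k\le n}|F_{n,k}|>1/\theta\Big).
\end{multline*}
The variables $\max_{k\le n}|F_{n,k}|$ are tight by Lemma \ref{trunc}, so the
right side tends to $0$ as $\theta\to0$. This proves the first assertion.

\emph{Step 4: the second assertion.} Fix $\theta$ and $\eta$. Take the functions
given by Lemma \ref{trunc} for $\eta/2$, and set them equal to $0$ where
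$|\theta\tilde F_n|>1$. By Step 3 they still satisfy (\ref{tr}) for $\eta$ and
large $n$, so Steps 1 and 2 apply to them. Now $|F|\le1$, and so
$\gamma_-\ge1$ everywhere. From (\ref{key}) and (\ref{lower}),
\[
n\cE(u)=2n\int u_-^2\,d\mu\le20\eta,\qquad\|r\|^2+n\cE(|r|)\le10\eta .
\]
Since $|\tilde w(\xi_k)-u(\xi_0)|\le|u(\xi_k)-u(\xi_0)|+|r(\xi_k)|+\eta$, Lemma
\ref{max} gives
\[
\E\max_{0\le k\le n}|\tilde w(\xi_k)-u(\xi_0)|^2\le C\eta
\]
with an absolute constant $C$. Combine this with (\ref{transfer}) and let
$\eta\to0$. $\Diamond$

\subsection{Proof of Proposition \ref{tight}}

Fix $\theta\ne0$, and write $w=w_{n,\theta}$, $U=U_{n,\theta}$ and
$\Delta=\Delta_{n,\theta}$. As $\Delta\le2$, Proposition \ref{frozen} gives
$\E\Delta\to0$. By Markov's inequality and (\ref{limit}),
\begin{equation}
\limsup_n\PP(U<1/2)\le2(1-\varphi(\theta)).\label{U}
\end{equation}

\emph{Step 1: a family of martingales.} By (\ref{res}),
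\[
d_k=e^{i\theta F_{n,k}}w(\xi_k)-Q_{\theta F_n}w(\xi_{k-1})
=e^{i\theta F_{n,k}}w(\xi_k)-w(\xi_{k-1})+\frac{1-w(\xi_{k-1})}n .
\]
These are martingale differences, and $\max_{k\le n}|d_k|\toP0$ by Proposition
\ref{frozen}. Moreover,
\[
\E_{k-1}|d_k|^2=\E_{k-1}|w(\xi_k)|^2-|Q_{\theta F_n}w(\xi_{k-1})|^2
\le\E_{k-1}|w(\xi_k)|^2-|w(\xi_{k-1})|^2+\frac4n .
\]
Let $\Lambda_k$ be $\cF_{k-1}$-measurable with $|\Lambda_k|\le1$. For stopping
times $\sigma\le\tau\le n$ the last bound telescopes, and
\[
\E\Big|\sum_{\sigma<k\le\tau}\Lambda_kd_k\Big|^2
\le4\E\Delta+\frac4n\E(\tau-\sigma).
\]
By the criterion of Aldous (1978), a sequence of processes starting at $0$ is
tight if the largest jumps are tight and the increments over
$[\tau_n,\min(\tau_n+\delta_n,1)]$ tend to $0$ in probability, for all stopping
times $\tau_n$ and all constants $\delta_n\downarrow0$. Here the jumps vanish,
so
\begin{equation}
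\text{the processes }\ t\mapsto\sum_{k\le nt}\Lambda_kd_k\ \text{ are $C$-tight.}
\label{Ct}
\end{equation}

We shall use twice the following elementary fact. Suppose that
$|y_0|\le1$, $|y_{j+1}-y_j|\le2$ and $|e^{iy_j}-1|\le\varepsilon\le1/2$ for
all $j$. Then
\begin{equation}
|y_j|\le2\varepsilon\quad\text{for all $j$.}\label{lift}
\end{equation}
Indeed, each $y_j$ is within $2\varepsilon$ of a solution of $e^{iy}=1$, and the
steps are too short to pass from one solution to another.

\emph{Step 2: tightness of $A_{n,[nt]}$.} Summation gives
\begin{equation}
e^{i\theta A_{n,k}}w(\xi_k)+\frac1n\sum_{j=0}^{k-1}e^{i\theta A_{n,j}}(1-w(\xi_j))
=w(\xi_0)+\sum_{j=1}^ke^{i\theta A_{n,j-1}}d_j .\label{mart}
\end{equation}
The terms of the sum on the left are bounded by $2$. By (\ref{Ct}) and
$\Delta\toP0$, the processes $Ue^{i\theta A_{n,[nt]}}$ are $C$-tight. On the
event where $U\ge1/2$ and $\max_{k\le n}|\theta F_{n,k}|\le1$, (\ref{lift})
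bounds the oscillations of $\theta A_{n,k}$ by four times those of
$Ue^{i\theta A_{n,k}}$, once the latter are at most $1/4$. By (\ref{U}) and
Proposition \ref{frozen}, the limiting probability of this event is as close to
$1$ as we please when $\theta$ is small. So the processes $A_{n,[nt]}$ are
$C$-tight.

\emph{Step 3: the individual summands.} A separate argument is needed, because
$X_k$ and $X_{k+1}$ could be large and nearly cancel. Let $g=\theta f/(2b_n)$
and $G=e^{ig}w$. Then $Q_{\theta F_n}w=e^{ig}QG$, and therefore
$G(\xi_k)-QG(\xi_{k-1})=e^{-ig(\xi_{k-1})}d_k$. For $j\le m=[n/2]$ write
\[
G(\xi_{2j})-G(\xi_0)=\sum_{l=1}^j[G(\xi_{2l})-QG(\xi_{2l-1})]
-\sum_{l=1}^j[G(\xi_{2l-2})-QG(\xi_{2l-1})].
\]
The first sum is $C$-tight by (\ref{Ct}). By reversibility, the $m$ terms of the
second sum, read backwards, have the same joint law as those of the first. So
the processes $G(\xi_{2[nt/2]})$ are $C$-tight.

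For each fixed $t$ we have $G(\xi_{2[nt/2]})-U\toP0$, because $b_n\to\infty$ and
$\Delta\toP0$. By $C$-tightness this convergence is uniform in $t$. Using
$\Delta\toP0$ once more,
\[
|U|\max_{j\le m}|e^{ig(\xi_{2j})}-1|\toP0 .
\]
Also $g(\xi_0)\toP0$ and
$g(\xi_{2j})-g(\xi_{2j-2})=\theta(F_{n,2j}-F_{n,2j-1})$. Thus (\ref{lift}) and
(\ref{U}) give, for every $\varepsilon>0$,
\[
\limsup_n\PP\Big(\max_{j\le m}|X_{2j}|>\varepsilon b_n\Big)\le2(1-\varphi(\theta)).
\]
Let $\theta\to0$. The odd indices follow from $X_k=2b_nF_{n,k}-X_{k-1}$. Hence
$\max_{k\le n}|X_k|/b_n\toP0$, and $(W_n)$ is $C$-tight by (\ref{A}) and Step 2.
$\Diamond$

\subsection{Proof of Theorem \ref{main}}

Let $Y_n$ be any $\cF_0$-measurable variables with $|Y_n|\le1$. By Proposition
\ref{tight}, every subsequence has a further subsequence along which
\[
\big(Y_n,(U_{n,\theta})_{\theta\in\mathbb Q},W_n\big)\Rightarrow
\big(Y,(U_\theta)_{\theta\in\mathbb Q},Z\big),
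\]
with $Z$ continuous and $Z_0=0$. Let $\cG_t$ be generated by $Y$, all the
$U_\theta$, and $(Z_s)_{s\le t}$.

The left side of (\ref{mart}) is an $(\cF_k)$-martingale, bounded by $3$ for
$k\le n$. By Propositions \ref{frozen} and \ref{tight}, we may replace in it
$w(\xi_j)$ by $U_{n,\theta}$ and $A_{n,j}$ by $S_j/b_n$, with an error that
tends to $0$ uniformly in probability. Test the martingale property against
bounded continuous functions of $Y_n$, finitely many $U_{n,\theta}$ and finitely
many past values of $W_n$. In the limit we find that, for each rational
$\theta$,
\[
U_\theta e^{i\theta Z_t}+(1-U_\theta)\int_0^te^{i\theta Z_y}\,dy
\quad\text{is a $(\cG_t)$-martingale.}
\]
Fix $s<1$, and let $\chi(t)=\E(e^{i\theta(Z_t-Z_s)}|\cG_s)$ for $t\in[s,1]$,
computed with a regular conditional distribution of $Z$. Almost surely $\chi$ is
continuous, $\chi(s)=1$, and
\[
U_\theta(\chi(t)-1)+(1-U_\theta)\int_s^t\chi(y)\,dy=0\quad\text{for }s\le t\le1 .
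\]
This is impossible if $U_\theta=0$. Hence
\[
\chi(t)=\exp\big(-(t-s)(U_\theta^{-1}-1)\big),
\]
and $|\chi|\le1$ forces $0<U_\theta\le1$.

The last expression is real and $\cG_0$-measurable, and a characteristic
function is determined by its values at rational points. So, given $\cG_0$, the
continuous process $Z$ has independent, stationary and symmetric increments. It
is therefore conditionally a driftless Brownian motion, with variance
$V=2(U_1^{-1}-1)$. Since $Z_1$ is distributed as $L$, we get
$\E e^{i\theta L}=\E e^{-\theta^2V/2}$. This identity determines the law of $V$,
so the limit does not depend on the subsequence, and (\ref{IP}) follows.

Define $V_n=2(U_{n,1}^{-1}-1)$ if $U_{n,1}>0$, and $V_n=0$ otherwise. As $U_1>0$
a.s., $(Y_n,V_n,W_n)\Rightarrow(Y,V,Z)$ along the subsequence. In particular
$V_n\Rightarrow V$ along the whole sequence. Finally, take
$Y_n=\sgn(\E_0\Psi(W_n)-\bar\Psi(V_n))$. Along the subsequence,
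\[
\E|\E_0\Psi(W_n)-\bar\Psi(V_n)|=\E\,Y_n(\Psi(W_n)-\bar\Psi(V_n))
\to\E\,Y(\Psi(Z)-\bar\Psi(V))=0 .
\]
This proves (\ref{CIP}). $\Diamond$

\subsection{Proof of Corollary \ref{cor}}

Each of (a), (b), (c) implies convergence in distribution, so Theorem
\ref{main} applies. By uniqueness of Laplace transforms, (a) and (b) are each
equivalent to $V$ being constant. By (\ref{CIP}), a constant $V$ gives (c).
Conversely, (c) and (\ref{CIP}) give $e^{-V_n/2}\toP\E\cos L$, so $V$ is
constant.

If the chain is strongly mixing, then the limit process $Z$ has independent
increments over $[0,1/3]$ and $[2/3,1]$. This gives
$\E e^{-V/3}=(\E e^{-V/6})^2$, and again $V$ is constant. $\Diamond$

\subsection{Proof of Theorem \ref{linear}}

Take $b_n=\sqrt n$ and $K(x,y)=(f(x)+f(y))/2$. By (\ref{small}) there is
$\theta>0$ such that $\Phi(F,1/n)\ge1/2$ for large $n$, where
$F=\theta K/\sqrt n$. Write $w_{n,\theta}=u_n+iv_n$. By (\ref{energy}),
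\begin{equation}
\max(\cE(u_n),\cE(v_n))\le\frac1n+\int(1-\cos F)\,d\mu\to0 .\label{lin}
\end{equation}
Along a subsequence, $u_n$ converges weakly in $\mathbb L^2(\pi)$ to some $a$.
Then $\cE(a)=0$, so by ergodicity $a$ is a constant, and $a\ge1/2$.

By (\ref{energy}) and (\ref{lower}), $n\int\sin^2F\;u_n(x)^2d\mu\le2$. On each
set $\{|K|\le M\}$, the functions $\sqrt n\,u_n(x)\sin F$ converge weakly in
$\mathbb L^2(\mu)$ to $a\theta K$. Hence $K\in\mathbb L^2(\mu)$. It follows that
$\sqrt n\sin F\to\theta K$ in $\mathbb L^2(\mu)$ and, by (\ref{lin}), that
$\cE(v_n)=O(1/n)$.

For a bounded real $\phi$, the imaginary part of (\ref{weak}) reads
\begin{multline*}
\int\sin F\;u_n(x)\phi(y)\,d\mu\\
=\int\phi\,(v_n-Qv_n)\,d\pi+\frac1n\int v_n\phi\,d\pi
+\int(1-\cos F)v_n(x)\phi(y)\,d\mu .
\end{multline*}
The first term on the right is at most $\cE(v_n)^{1/2}\cE(\phi)^{1/2}$ in
absolute value, and the others are $O(1/n)$. Multiply by $\sqrt n$ and pass to
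the limit. For $g(x)=\int K(x,y)Q(x,dy)\in\mathbb L^2(\pi)$ we obtain
\[
\Big|\int g\phi\,d\pi\Big|\le C\cE(\phi)^{1/2},
\]
with $C$ independent of $\phi$.

Under this condition, Kipnis and Varadhan (1986) proved that
$\sum_{k=0}^{n-1}g(\xi_k)$ differs by $o(\sqrt n)$ in $\mathbb L^2$ from an
$(\cF_n)$-martingale with stationary ergodic square integrable differences. The
variables $K(\xi_{k-1},\xi_k)-g(\xi_{k-1})$ are martingale differences of the
same kind. So $S_n+(X_0-X_n)/2=\sum_{k=1}^nK(\xi_{k-1},\xi_k)$ has such an
approximation too. Let $c^2$ be the variance of the differences. The martingale
CLT gives $S_n/\sqrt n\Rightarrow\mathcal N(0,c^2)$, and Corollary \ref{cor}
gives the functional form. If $f\in\mathbb L^2(\pi)$, the approximation also
gives $\E S_n^2/n\to c^2$. $\Diamond$

\subsection{Proof of Proposition \ref{range}}

(i) Suppose that $p=\PP(|X_0+X_1|>2a)>0$ for some $a>0$. Lemma \ref{trunc} with
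$\eta=p/2$ gives $C_\eta\ge n(p/2)a^2/b_n^2$ for large $n$. This contradicts
$b_n^2=o(n)$. So $X_0+X_1=0$ a.s.

(ii) We use the obstruction of consecutive large jumps, as in Avram and Taqqu
(1992). Let $\alpha=1/H\in(0,2)$, and let $\pi$ have characteristic function
$e^{-|\theta|^\alpha}$. Take $Q(x,\cdot)=(\delta_x+\pi)/2$ and $f(x)=x$.

The sequence $X_1,\dots,X_n$ splits into constant runs. Given their lengths
$\tau_j$, the characteristic function of $S_n/n^H$ is
$\exp(-|\theta|^\alpha n^{-1}\sum_j\tau_j^\alpha)$. It converges, by the law of
large numbers, to that of a stable law.

On the other hand, about $n/4$ runs have length at least $2$. Their values are
independent, and each exceeds $n^H$ with probability of order $1/n$. With
probability bounded away from $0$, the process $W_n$ therefore has two jumps
larger than $1$ at distance $1/n$. This rules out tightness. $\Diamond$

\section{Application to a Metropolis-Hastings algorithm}

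For a nonergodic chain it is easy to make $V$ random. We show that this also
happens for mixing chains with square integrable $f$.

Let $(\zeta_k)$ be the stationary reversible chain on $[-1,1]$ with uniform
marginal and transition kernel
\[
P(x,dy)=(1-|x|)\delta_x(dy)+|x||y|\,dy .
\]
For odd functions $\phi$ we have $P^k\phi(x)=(1-|x|)^k\phi(x)$. Longla et al.
(2012, Section 4) proved that $S_n^0=\sum_{k=1}^n\sgn\zeta_k$ satisfies
\begin{equation}
\E(S_n^0)^2\sim2n\log n,\qquad
\frac{S_n^0}{\sqrt{n\log n}}\Rightarrow\mathcal N(0,1).\label{LPP}
\end{equation}

We modulate this sum by a slow environment $\beta_k=(\beta_k^{(i)})_{i\ge1}$,
independent of $(\zeta_k)$. Its coordinates are independent stationary chains
with standard normal marginals. At each step the $i$th coordinate is resampled
with probability $p_i=\exp(-e^{2i})$, and otherwise it stays fixed. The chain
$\xi_k=(\beta_k,\zeta_k)$ is a product of independent reversible mixing chains.
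So it is reversible and mixing in the ergodic-theoretic sense.

Let $V\ge0$ have any law with $0<\E V<\infty$. Choose a Borel function $\rho$
that maps the standard normal law to the law of $\sqrt V$. Define
\[
Y_m(\beta)=\rho\Big(\frac1{\sqrt m}\sum_{i=m+1}^{2m}\beta^{(i)}\Big),\qquad
m(x)=1+[\log\log(e/x)]\quad(0<x\le1),
\]
and $f(\beta,z)=Y_{m(|z|)}(\beta)\sgn z$. Then $f$ is centered and square
integrable. It can be taken bounded if $V$ is bounded.

\begin{example}\label{ex}
For this chain $\sigma_n^2\sim2\,\E V\,n\log n$, and
\[
\frac{S_{[nt]}}{\sqrt{n\log n}}\Rightarrow\sqrt V\,W(t),
\]
with $W$ independent of $V$.
\end{example}

Proof. Let $m_n=m(1/n)$ and $a_k(x)=Y_{m(x)}(\beta_k)-Y_{m_n}(\beta_0)$.
Conditioning on the environment and using the formula for $P^k$, we get
\begin{align*}
\E\big(S_n-Y_{m_n}(\beta_0)S_n^0\big)^2
&=\int_0^1\sum_{k,l=1}^n(1-x)^{|k-l|}\,\E a_k(x)a_l(x)\,dx\\
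&\le\int_0^1\min(n^2,2n/x)\max_{k\le n}\E a_k(x)^2\,dx .
\end{align*}
Fix $0<\varepsilon<1$. Since $\E a_k(x)^2\le4\E V$, the values of $x$ outside
$[1/n,n^{-\varepsilon}]$ contribute at most $4\E V(n+2\varepsilon n\log n)$.

For $x\in[1/n,n^{-\varepsilon}]$ we have $m_n-C_\varepsilon\le m(x)\le m_n$ with
a constant $C_\varepsilon$. The normal variables defining $Y_m$ and $Y_{m+1}$
have correlation tending to $1$. The Hermite expansion of $\rho$ therefore
gives $\E(Y_m(\beta_0)-Y_{m+1}(\beta_0))^2\to0$. Also, as $n\le\exp(e^{m_n})$,
for $k\le n$ we have
\[
\PP\big(Y_{m(x)}(\beta_k)\ne Y_{m(x)}(\beta_0)\big)
\le n\sum_{i>m_n-C_\varepsilon}p_i\to0 .
\]
All the variables $Y_m(\beta_k)^2$ have the integrable law of $V$. It follows
that $\E a_k(x)^2\to0$, uniformly in $k\le n$ and $x\in[1/n,n^{-\varepsilon}]$.
Since $\varepsilon$ is arbitrary,
\[
\E\big(S_n-Y_{m_n}(\beta_0)S_n^0\big)^2=o(n\log n).
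\]
Now $Y_{m_n}(\beta_0)$ is distributed as $\sqrt V$ and is independent of
$S_n^0$. By (\ref{LPP}), $\sigma_n^2\sim2\,\E V\,n\log n$ and
$S_n/\sqrt{n\log n}\Rightarrow\sqrt V\,W(1)$. Theorem \ref{main} gives the
functional convergence. $\Diamond$

\medskip

When $V$ is not constant, $S_n/\sigma_n$ converges in distribution, but neither
conditionally nor to a normal law. So the random variance in Theorem \ref{main}
cannot be removed, and strong mixing cannot be replaced by ergodicity in
Corollary \ref{cor}.

\end{document}
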